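# Optimal volume bounds for loops in Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Rong bounded the volume of a ball in an Alexandrov space of curvature $\ge\kappa$ by a linear function of the length $L$ and the turning angle $\Theta$ of a loop through its centre. For $\kappa\le0$ and $\Theta\le\pi$ we determine the best possible bound, in every dimension and for every radius and length. For $\kappa\ge0$ we prove a sharp bound for tubes about the loop, which strengthens the Heintze–Karcher inequality even for smooth curves in Riemannian manifolds. For $\kappa=1$ we prove the sharp inequality $\sqrt{L^2+\Theta^2}\ge 2\pi\operatorname{vol}X/\operatorname{vol}S^n$.

## 1. Introduction

Throughout, $X$ is a complete Alexandrov space of dimension $n\ge2$ and curvature $\ge\kappa$, and $\operatorname{vol}$ is $n$-dimensional Hausdorff measure. We rescale so that $\kappa\in\{-1,0,1\}$. Let $M$ be the simply connected $n$-dimensional space form of curvature $\kappa$.

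Write $\operatorname{sn}t=\sinh t,\ t,\ \sin t$ in the three cases, and put $\operatorname{cs}=\operatorname{sn}'$ and $\operatorname{tn}=\operatorname{sn}/\operatorname{cs}$. Let $V(r)$ be the volume of an $r$-ball in $M$. Let $\omega_k$ be the volume of the Euclidean unit $k$-ball, and put
$$A(r)=\omega_{n-1}\operatorname{sn}^{n-1}r .$$
Set $\bar r=\min\{r,\pi/2\}$ if $\kappa=1$, and $\bar r=r$ otherwise. Balls $B_r(p)$ and tubes $B_r(\gamma)$ are open.

A *polygon* is a closed chain of nontrivial shortest paths. Its *turning* is the sum over its vertices of $\pi$ minus the angle. A *loop* $\gamma$ at $p$ is a nonconstant closed rectifiable curve through $p$. Its *turning angle* $\Theta(\gamma)$ is the lower limit of the turnings of inscribed polygons with a vertex at $p$, as the mesh tends to $0$. Li and Rong use the upper limit, so our bounds also hold with their definition. For a smooth closed curve in a Riemannian manifold, $\Theta(\gamma)$ is the total curvature.

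### Previous results

Extending Cheeger's estimate for closed geodesics [C] and an estimate of Burago, Gromov and Perelman [BGP], Li and Rong [LR, Theorem 1.1] proved the following. If $\gamma\subset B_r(p)$ is a loop at $p$ of length $L$, then
$$\operatorname{vol}B_r(p)\le A(\bar r)L+c_n\frac{\Theta(\gamma)}{2\pi}V(r),\qquad c_n=\frac{2\pi\operatorname{vol}S^{n-2}}{\operatorname{vol}S^{n-1}}.\tag{1}$$
Here $c_2=2$, $c_3=\pi$ and $c_n\sim\sqrt{2\pi n}$. Their Theorem A follows from (1). To my knowledge, (1) is the best previous bound for general loops in Alexandrov spaces.

More is known in the smooth case. Put
$$T(r,L,\Theta)=\int_0^r\!\!\int_{S^{n-2}}(L\operatorname{cs}w+\Theta\,\xi_1\operatorname{sn}w)_+\operatorname{sn}^{n-2}w\,d\xi\,dw,$$
where $S^0$ carries counting measure. For a smooth closed curve with geodesic curvature $k_\gamma$ in a Riemannian manifold $X$, the comparison theorem of Heintze and Karcher [HK] gives
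$$\operatorname{vol}B_r(\gamma)\le\int_0^LT(r,1,k_\gamma(t))\,dt\tag{2}$$
(with $r\le\pi$ if $\kappa=1$). For $\kappa=1$ it follows that
$$\int_0^L\sqrt{1+k_\gamma^2}\,dt\ge2\pi\frac{\operatorname{vol}X}{\operatorname{vol}S^n}.\tag{3}$$

For curves in the round sphere, inequalities of the form $L^2+\Theta^2\ge4\pi^2$ are due to Teufel [T] and Weiner [W]. The nonsmooth Heintze–Karcher theorems of Ketterer [K] and Ge [G] concern codimension one. Recent smooth extensions, aimed at Fenchel–Willmore inequalities, include [JK, KLR, PY].

### New results

Suppose $L<2r$. Draw two segments of length $L/2$ from a point $o\in M$, making the angle $\pi-\Theta$. At the end of each segment take the orthogonal hyperplane, and remove from $B_r(o)$ the half-space beyond it. Let $W(r,L,\Theta)$ be the volume that remains. For $L\ge2r$ put $W=V(r)$.

In the following theorems, $\gamma$ is a loop at $p\in X$ of length $L$ with $\Theta(\gamma)\le\Theta<\infty$. We do not assume $\gamma\subset B_r(p)$.

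**Theorem 1 (balls).**

(a) *If $\kappa\le0$ and $\Theta\le\pi$, then for every $r>0$,*
$$\operatorname{vol}B_r(p)\le W(r,L,\Theta).$$
*This is best possible for all $n,r,L,\Theta$. For $\Theta<\pi$, one example gives equality for all $r$ at once.*

(b) *If $\kappa=1$, $r<\pi/2$ and $\Theta\tan r\le L$, then $\operatorname{vol}B_r(p)\le W(r,L,0)$. This bound is attained for every $L<2r$.*

**Theorem 2 (tubes).** *If $\kappa=0$, or if $\kappa=1$ and $r\le\pi/2$, then*
$$\operatorname{vol}B_r(\gamma)\le T(r,L,\Theta).$$
*Equality is attained whenever $\Theta^2+\kappa L^2\le4\pi^2$. For $\kappa=-1$ the inequality holds with $\Theta$ replaced by*
$$\Theta^*=\frac{\Theta L}{2\arctan\sinh(L/2)}.$$

**Theorem 3 (total volume).** *If $\kappa=1$, then*
$$\sqrt{L^2+\Theta^2}\ \ge\ 2\pi\frac{\operatorname{vol}X}{\operatorname{vol}S^n}.$$
*Equality is attained whenever $L^2+\Theta^2\le4\pi^2$.*

**Theorem 4 (linear form).** *For every $\kappa$ and $r$,*
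$$\operatorname{vol}B_r(p)\le\operatorname{vol}B_r(\gamma)\le A(\bar r)L+\frac{\Theta}{2\pi}V(r).$$
*Neither coefficient can be decreased, even in the bound for $B_r(p)$.*

Theorem 4 replaces $c_n$ in (1) by the optimal constant $1$. Theorems 1–3 go beyond linear bounds in several ways.

* They give exact extremal functions. For a single geodesic loop, Theorem 1 follows from Toponogov comparison, as in Grove and Petersen [GP1, GP2]. The new assertion is that no other distribution of the turning allows more volume.
* Small turning costs nothing. If $\Theta\operatorname{sn}r\le L\operatorname{cs}r$, then $T(r,L,\Theta)=A(r)L$. In this range Theorem 2 gives, for $\kappa\ge0$, the same bound as for a closed geodesic.
* They improve the smooth estimates. The functions $T$ and $\sqrt{L^2+\Theta^2}$ are convex and $1$-homogeneous in $(L,\Theta)$. By Jensen's inequality, Theorem 2 for $\kappa\ge0$ strengthens (2), and Theorem 3 strengthens (3). The latter improvement is strict unless $k_\gamma$ is constant.

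Optimality is claimed only in the stated ranges. In particular, we do not determine the exact bound for balls when $\pi<\Theta<2\pi$, or for tubes in general when $\kappa=-1$.

**Method.** Li and Rong divide $X$ into the Voronoi cells of the vertices of a polygon. We use weighted cells, choosing the weights so that the width of a cell is matched to the turning at its vertex. The radii of the balls are chosen independently of the weights. Weighted cells are a standard tool for unions of Euclidean balls [E]. The first sum in Proposition 7 is a discrete form of the upcrossing count of Johnstone and Siegmund [JS].

## 2. Two lemmas

Realize $M$ as
$$\{(x_0,y)\in\mathbb R\times\mathbb R^n:\ x_0^2+\kappa|y|^2=1\},$$
with $x_0>0$ if $\kappa\le0$. Put $o=(1,0)$, so that $\exp_o(\rho u)=(\operatorname{cs}\rho,\operatorname{sn}\rho\;u)$ for unit vectors $u$. For real $s$, with $|s|\le\pi/2$ if $\kappa=1$, put
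$$h_{u,s}(x)=\operatorname{cs}s\,\langle y,u\rangle-\operatorname{sn}s\;x_0,\qquad H(u,s)=\{h_{u,s}>0\}.$$
The hyperplane $\partial H(u,s)$ is orthogonal to the geodesic $t\mapsto\exp_o(tu)$ at $t=s$, and $|\nabla h_{u,s}|=1$ on it.

When $\kappa=1$, the radii used in Sections 2–4 are either at most $\pi/2$ or equal to $\infty$, the latter meaning the whole space. The section $B_r(o)\cap\partial H(u,s)$ is a disc centred at $\exp_o(su)$. Denote its radius by $\varrho(r,s)\le r$, with $\varrho=0$ for the empty disc and $\varrho(\infty,s)=\pi$.

We also use Fermi coordinates $(z,w,\xi)$ about a geodesic of $M$. Here $z$ is the parameter of the foot point, $w$ is the distance to the geodesic, and $\xi\in S^{n-2}$. The volume element is $\operatorname{cs}w\,\operatorname{sn}^{n-2}w\,dz\,dw\,d\xi$.

The first lemma is standard; compare [BBI, §10.6].

**Lemma 5.** *Let $[pq_+]$ and $[pq_-]$ be shortest paths in $X$, of lengths $\ell_\pm$, making the angle $\pi-\theta$. There are unit vectors $u^\pm$ making the angle $\theta$, and a noncontracting map $F:X\to M$, such that*
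$$|oF(x)|=|px|,\qquad |F(x)\tilde q_\pm|\ge|xq_\pm|,\qquad\text{where }\tilde q_\pm=\exp_o(\pm\ell_\pm u^\pm).$$
*In particular, $F(K)\subset\tilde K$ implies $\operatorname{vol}K\le\operatorname{vol}\tilde K$.*

*Proof.* Suppose $g:\Sigma_p\to S^{n-1}$ is noncontracting. For each $x\ne p$ choose the direction $\xi_x$ of a shortest path $[px]$. Set $F(x)=\exp_o(|px|\,g(\xi_x))$ and $F(p)=o$. By Toponogov's hinge comparison, $F$ is noncontracting. It preserves distances from $p$.

Apply this construction to spaces of directions, by induction on the dimension, starting from the trivial zero-dimensional case. It gives a map $g$ which also preserves distances from the direction $\xi_+$ of $[pq_+]$. With $\xi_-$ the direction of $[pq_-]$, take $u^\pm=\pm g(\xi_\pm)$. Hinge comparison gives the inequalities for $\tilde q_\pm$. The last assertion holds because $F^{-1}$ is $1$-Lipschitz on $F(X)$. ∎

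Define
$$Q(\varrho,k)=\int_0^\varrho\!\!\int_{S^{n-2}}(k\,\xi_1\operatorname{sn}w-\operatorname{cs}w)_+\operatorname{sn}^{n-2}w\,d\xi\,dw .$$
This is nondecreasing in $\varrho$. It is convex and even in $k$, hence nondecreasing for $k\ge0$. It is Lipschitz in $k$, uniformly for bounded $\varrho$. The identity $a_+=a+(-a)_+$ gives
$$T(r,L,\Theta)=A(r)L+L\,Q(r,\Theta/L).\tag{4}$$

For $\kappa=1$, $Q(\pi,k)$ is the integral over $S^{n-1}$ of the positive part of a linear form of norm $\sqrt{1+k^2}$. Hence
$$Q(\pi,k)=\omega_{n-1}\sqrt{1+k^2}=\frac{\operatorname{vol}S^n}{2\pi}\sqrt{1+k^2}.\tag{5}$$

**Lemma 6 (sweeping).** *Let $\theta:[s_0,s_1]\to\mathbb R$ be continuous, nondecreasing, and $C^1$ off a finite set. Put*
$$u(s)=(\cos\theta(s),\sin\theta(s),0,\dots,0),\qquad H_s=H(u(s),s).$$
*Then*
$$\operatorname{vol}\big(B_r(o)\cap H_{s_1}\setminus H_{s_0}\big)\le\int_{s_0}^{s_1}Q\big(\varrho(r,s),\ \theta'(s)\operatorname{cs}s\big)\,ds.$$
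*Equality holds if almost every point lies on $\partial H_s$ for at most one $s\in(s_0,s_1)$.*

*Proof.* Write $h(s,x)=h_{u(s),s}(x)$. Parametrize $\partial H_s$ in polar coordinates by
$$x_0=\operatorname{cs}w\operatorname{cs}s,\qquad y=\operatorname{cs}w\operatorname{sn}s\;u(s)+\operatorname{sn}w\;\xi ,$$
where $\xi\perp u(s)$ is a unit vector. Let $\xi_1$ be its component along $(-\sin\theta,\cos\theta,0,\dots,0)$. Since $\operatorname{cs}^2+\kappa\operatorname{sn}^2=1$, at this point we have
$$\partial_sh=\theta'(s)\operatorname{cs}s\;\xi_1\operatorname{sn}w-\operatorname{cs}w .$$

The hyperplane moves with normal speed $|\partial_sh|$, so the map $(s,w,\xi)\mapsto x$ has Jacobian $|\partial_sh|\operatorname{sn}^{n-2}w$. By the area formula, the integral in the lemma equals $\int_{B_r(o)}N(x)\,dx$, where $N(x)$ counts the zeros of $h(\cdot,x)$ in $(s_0,s_1)$ at which $\partial_sh>0$.

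Again by the area formula, almost no $x$ has a zero with $\partial_sh=0$. Also, almost no $x$ has a zero at an endpoint or at one of the finitely many exceptional parameters. For every other $x\in H_{s_1}\setminus H_{s_0}$, the first zero shows that $N(x)\ge1$. Under the additional hypothesis, $N$ is almost everywhere the indicator function of $H_{s_1}\setminus H_{s_0}$. ∎

## 3. A cyclic inclusion–exclusion inequality

Let $P$ be a polygon of length $L$, with vertices $p_i=p_{i+m}$ for $i\in\mathbb Z$. Let $\ell_i=|p_ip_{i+1}|$, let $\theta_i$ be the turning at $p_i$, and put $\Theta_P=\sum\theta_i$. Sums and products over $i$ run over one period. After subdividing, we may assume $m\ge3$ and $\ell_i<\pi$. Put $t_0=0$ and $t_{i+1}=t_i+\ell_i$.

Consider real sequences $(z_i)$ with $z_{i+m}=z_i+L$. The number $z_i$ locates a wall between $p_i$ and $p_{i+1}$. It need not lie in $[t_i,t_{i+1}]$. Put
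$$a_i=\operatorname{cs}(z_i-t_i),\qquad b_i=\operatorname{cs}(z_i-t_{i+1}).$$
Call $(z_i)$ *balanced* if the following holds:

* for $\kappa=0$: $\sum(z_i-t_i)^2=\sum(z_i-t_{i+1})^2$;
* for $\kappa=-1$: $\prod a_i=\prod b_i$;
* for $\kappa=1$: $\prod a_i=\prod b_i$, and $t_{i+1}-\frac\pi2\le z_i\le t_i+\frac\pi2$ for all $i$.

In every case $a_i,b_i\ge0$.

Fix a unit speed geodesic $c:\mathbb R\to M$. Given radii $r_i=r_{i+m}$, put $D_i=B_{r_i}(c(t_i))$ and
$$O_i=\operatorname{vol}\Big(B_{r_i}(o)\cap H(u_i^+,z_i-t_i)\setminus H(u_i^-,z_{i-1}-t_i)\Big),$$
where $u_i^\pm$ are any unit vectors making the angle $\theta_i$.

**Proposition 7.** *For every balanced sequence,*
$$\operatorname{vol}\bigcup_iB_{r_i}(p_i)\le\sum_i\operatorname{vol}(D_i\setminus D_{i+1})+\sum_iO_i .$$

*Proof.* Define
$$\Phi_i(\rho,\rho')=\begin{cases}\rho^2-\rho'^2-(z_i-t_i)^2+(z_i-t_{i+1})^2,&\kappa=0,\\ \kappa\,(a_i\operatorname{cs}\rho'-b_i\operatorname{cs}\rho),&\kappa=\pm1.\end{cases}$$
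On the range of possible distances, $\Phi_i$ is nondecreasing in $\rho$ and nonincreasing in $\rho'$. Put $\varphi_i(x)=\Phi_i(|xp_i|,|xp_{i+1}|)$.

*Step 1. The numbers $\varphi_i(x)$ are neither all positive nor all negative.*

For $\kappa=0$ their sum is zero. For $\kappa=\pm1$ put $f_i=\operatorname{cs}|xp_i|$, and suppose that $a_if_{i+1}>b_if_i$ for all $i$. If some $f_j\ge0$, then $f_{j+1}>0$, and inductively all $f_i>0$. Multiplying the inequalities then gives $\prod a_i>\prod b_i$. If all $f_i<0$, we get $\prod b_i>\prod a_i$ in the same way. Both conclusions contradict balance. The reverse inequalities are excluded symmetrically.

*Step 2. Cells.*

Fix $x\in\bigcup B_{r_i}(p_i)$, and call $i\in\mathbb Z/m$ *active* if $x\in B_{r_i}(p_i)$. When $i$ and $i+1$ are both active, draw an arrow $i\to i+1$ if $\varphi_i(x)>0$, and an arrow $i+1\to i$ if $\varphi_i(x)<0$.

Some active index has no outgoing arrow. Otherwise, since each edge carries at most one arrow, following arrows would take us around the whole cycle in one direction, contrary to Step 1.

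Let $K_i$ be the set of $x$ for which $i$ is active and has no outgoing arrow. The sets $K_i$ cover the union of the balls.

*Step 3. Comparison.*

Apply Lemma 5 at $p_i$, obtaining $F$, $u_i^\pm$ and $\tilde p_{i\pm1}$. Put $B=B_{r_i}(o)$ and
$$E_i^+=\{x\in B\cap B_{r_{i+1}}(\tilde p_{i+1}):\ \Phi_i(|xo|,|x\tilde p_{i+1}|)>0\},$$
$$E_i^-=\{x\in B\cap B_{r_{i-1}}(\tilde p_{i-1}):\ \Phi_{i-1}(|x\tilde p_{i-1}|,|xo|)<0\}.$$
If $F(x)\in E_i^\pm$, then Lemma 5 and the monotonicity of the functions $\Phi_j$ give an arrow $i\to i\pm1$ for $x$. Hence $F(K_i)\subset B\setminus(E_i^+\cup E_i^-)$, and
$$\operatorname{vol}K_i\le\operatorname{vol}D_i-\operatorname{vol}E_i^+-\operatorname{vol}E_i^-+\operatorname{vol}(E_i^+\cap E_i^-).\tag{6}$$

For $\kappa=\pm1$ the law of cosines gives, on $M$,
$$\Phi_i(|xo|,|x\tilde p_{i+1}|)=\operatorname{sn}\ell_i\cdot h_{u_i^+,\,z_i-t_i}(x),$$
$$\Phi_{i-1}(|x\tilde p_{i-1}|,|xo|)=\operatorname{sn}\ell_{i-1}\cdot h_{u_i^-,\,z_{i-1}-t_i}(x).$$
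For $\kappa=0$ the same identities hold with an extra factor $2$ on the right. Therefore $\operatorname{vol}(E_i^+\cap E_i^-)\le O_i$.

Moreover, $E_i^+$ and $E_{i+1}^-$ are congruent to the two parts into which one hyperplane cuts $D_i\cap D_{i+1}$. Thus
$$\operatorname{vol}E_i^++\operatorname{vol}E_{i+1}^-=\operatorname{vol}(D_i\cap D_{i+1}).$$
Summing (6) over $i$ proves the proposition. ∎

## 4. Choosing the walls

We seek nondecreasing balanced sequences such that, for a prescribed function $k$ and all choices of radii,
$$O_i\le\int_{z_{i-1}}^{z_i}Q\big(\varrho(r_i,z-t_i),\,k(z)\big)\,dz\qquad\text{for all }i.\tag{7}$$

Call $k:\mathbb R\to(0,\infty]$ a *profile* if it is even, $L$-periodic and locally integrable, and is finite, continuous and nondecreasing on $[0,L/2)$.

**Proposition 8.** *Let $\kappa\le0$, and let $k$ be a profile with*
$$\int_{-L/2}^{L/2}\frac{k(z)}{\operatorname{cs}z}\,dz\ge\Theta_P.$$
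*Then some nondecreasing balanced sequence satisfies (7).*

*Proof.* Put $\Psi(s)=\int_0^s\operatorname{tn}$. For both values of $\kappa$, balance means
$$\sum_i\big[\Psi(z_i-t_i)-\Psi(z_i-t_{i+1})\big]=\sum_i\int_{t_i}^{t_{i+1}}\operatorname{tn}(z_i-t)\,dt=0.\tag{8}$$

Let $\Delta$ be the simplex of increments $\delta_i=z_i-z_{i-1}\ge0$ with $\sum\delta_i=L$. The increments determine $(z_i)$ up to a common translation. Under translation, the sum in (8) is strictly increasing and takes both signs. Thus each $\delta\in\Delta$ determines a unique balanced sequence, which depends continuously on $\delta$. Define continuous functions on $\Delta$ by
$$C_i(\delta)=\int_{z_{i-1}}^{z_i}\frac{k(z)}{\operatorname{cs}(z-t_i)}\,dz .$$

*Step 1. We have $\sum C_i\ge\Theta_P$ on $\Delta$.*

For $\kappa=0$ this is immediate. For $\kappa=-1$ we use the classical single-crossing argument for convex order (compare [KN]).

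Let $I=[-L/2,L/2]$. Define an $L$-periodic function by $s(z)=z-t_i$ on $(z_{i-1},z_i]$. Reindexing (8) gives
$$\int_I\tanh s(z)\,dz=0.$$

The distribution of $s$ over one period is the sum of the Lebesgue measures on the intervals $J_i=[z_{i-1}-t_i,\ z_i-t_i]$. Their union is an interval. Indeed, suppose a number lies in no $J_i$. If $J_i$ lies below it, then so does $J_{i+1}$, whose left endpoint is smaller than the right endpoint of $J_i$. By periodicity all the $J_i$ lie on the same side of that number.

The distribution of $s$ therefore has density at least $1$ on an interval carrying all its mass. So the nondecreasing rearrangement $s^*:I\to\mathbb R$ of $s$ is $1$-Lipschitz. Since
$$\int_I\tanh s^*(z)\,dz=0=\int_I\tanh z\,dz,$$
it has a fixed point $z_*$. Consequently $s^*(z)$ lies between $z_*$ and $z$ for every $z\in I$.

It follows that every convex function $G$ on $(-1,1)$ satisfies
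$$\int_IG(\tanh s(z))\,dz=\int_IG(\tanh s^*(z))\,dz\le\int_IG(\tanh z)\,dz.\tag{9}$$
To see this, subtract from $G$ a supporting affine function at $\tanh z_*$. This changes the integrals equally, and the inequality then holds pointwise.

For $0\le a\le L/2$, take $G(\sigma)=(\operatorname{sech}a-\sqrt{1-\sigma^2})_+$ and $I_a=\{z\in I:|z|>a\}$. By (9),
$$\int_{I_a}(\operatorname{sech}a-\operatorname{sech}s(z))\,dz\le\int_IG(\tanh s(z))\,dz\le\int_{I_a}(\operatorname{sech}a-\operatorname{sech}z)\,dz.$$
Thus $\int_{I_a}\operatorname{sech}s(z)\,dz\ge\int_{I_a}\operatorname{sech}z\,dz$. Up to a null set, each superlevel set of $k$ in $I$ is some $I_a$. Integrating over the levels gives
$$\sum_i C_i=\int_Ik(z)\operatorname{sech}s(z)\,dz\ge\int_Ik(z)\operatorname{sech}z\,dz\ge\Theta_P .$$

*Step 2. Some $\delta$ satisfies $C_i(\delta)\ge\theta_i$ for all $i$.*

The Knaster–Kuratowski–Mazurkiewicz lemma [KKM] states that closed sets $Z_1,\dots,Z_m\subset\Delta$ have a common point if, for each nonempty $S\subset\{1,\dots,m\}$, the face $\{\delta_j=0\text{ for }j\notin S\}$ is covered by the $Z_i$ with $i\in S$.

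Take $Z_i=\{C_i\ge\theta_i\}$. On the face belonging to $S$ we have $C_j=0$ for $j\notin S$. Step 1 then gives $\sum_{i\in S}C_i\ge\Theta_P\ge\sum_{i\in S}\theta_i$, so the covering condition holds.

*Step 3. Conclusion.*

Fix this $\delta$. If $C_i=0$, then $z_i=z_{i-1}$ and $\theta_i=0$, so $O_i=0$. Otherwise apply Lemma 6 on $[z_{i-1}-t_i,\ z_i-t_i]$, taking $\theta$ to be a primitive of
$$\frac{\theta_i}{C_i}\cdot\frac{k(s+t_i)}{\operatorname{cs}s}.$$
The total rotation is $\theta_i$, and $\theta'(s)\operatorname{cs}s\le k(s+t_i)$. This gives (7). ∎

**Proposition 9.** *Let $\kappa=1$, $\Theta>0$ and $\Theta\ge\Theta_P$. Then some nondecreasing balanced sequence satisfies (7) with $k\equiv\Theta/L$.*

*Proof.* Choose numbers $y_i$ with $y_{i+m}=y_i+L$ and $y_i-y_{i-1}\ge L\theta_i/\Theta$. For
$$\tau\ge\tau_0:=\max_i\,(t_{i+1}-\tfrac\pi2-y_i)$$
put
$$z_i=\min\{y_i+\tau,\ t_i+\tfrac\pi2\}.$$
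This sequence is nondecreasing. Since $\ell_i<\pi$, it satisfies $t_{i+1}-\frac\pi2\le z_i\le t_i+\frac\pi2$.

At $\tau=\tau_0$ some $b_i$ vanishes, so $\prod a_i\ge\prod b_i$. For large $\tau$ all the $a_i$ vanish, so $\prod a_i\le\prod b_i$. Hence the sequence is balanced for some $\tau$, which we now fix.

If $z_i=t_i+\frac\pi2$, then $H(u,z_i-t_i)=\{x_0<0\}$ does not depend on $u$. Lemma 6 with constant $\theta$ gives (7).

Otherwise $z_i=y_i+\tau$, so $z_i-z_{i-1}\ge L\theta_i/\Theta$. We can then rotate through $\theta_i$ at a constant rate $\theta'\le\Theta/L$. Since $0\le\cos s\le1$, Lemma 6 again gives (7). ∎

## 5. Proofs of the inequalities

Choose polygons $P_j$ inscribed in $\gamma$, with a vertex at $p$ and mesh tending to $0$, whose turnings tend to $\Theta(\gamma)$. Their lengths are at most $L$ and tend to $L$. For each $\varepsilon>0$ and large $j$, the $r$-balls about the vertices of $P_j$ cover $B_{r-\varepsilon}(\gamma)$.

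The bounds in Theorems 2–4 are continuous in $(L,\Theta)$. It therefore suffices to prove them for a polygon of length $L$ with $\Theta_P\le\Theta$ and $\Theta>0$, replacing the tube by $\bigcup B_r(p_i)$.

### Theorem 2

Take $r_i=r$. In Fermi coordinates about $c$, each $z$-line meets $D_i$ in an interval, and meets $D_{i+1}$ in the translate of that interval by $\ell_i$. Hence $\operatorname{vol}(D_i\setminus D_{i+1})\le A(r)\ell_i$.

For $\kappa\ge0$, Proposition 8 or 9 applies with $k\equiv\Theta/L$. For $\kappa=-1$, Proposition 8 applies with $k\equiv\Theta^*/L$, because
$$\int_{-L/2}^{L/2}\operatorname{sech}z\,dz=2\arctan\sinh(L/2).$$
In each case $\sum O_i\le L\,Q(r,k)$. Proposition 7 and (4) finish the proof. ∎

### Theorem 3

Take $r_i=\infty$, so that the first sum in Proposition 7 vanishes. Proposition 9 and (5) give
$$\operatorname{vol}X\le L\,Q(\pi,\Theta/L)=\frac{\operatorname{vol}S^n}{2\pi}\sqrt{L^2+\Theta^2}.\qquad ∎$$

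### Theorem 1

If $L\ge2r$, the assertion is $\operatorname{vol}B_r(p)\le V(r)$, which follows from Lemma 5. So assume $L<2r$. We first consider a polygon of length $L$ with $p_0=p$.

**Choice of radii.** The spheres of radius $r$ about $c(0)$ and $c(L)$ meet in an $(n-2)$-sphere, given in Fermi coordinates by $z=L/2$, $w=w_0$. For $0\le t\le L$, let $D(t)$ be the ball about $c(t)$ whose boundary contains this sphere. Its radius is at most $r$, with equality at $t=0$ and $t=L$.

For each $x\in M$, the indicator $1_{D(t)}(x)$ is monotone in $t$. For $\kappa=0$, this is because membership means
$$w^2+(z-t)^2<w_0^2+(L/2-t)^2,$$
which is an affine condition in $t$. For $\kappa=\pm1$, membership is decided by comparing $\operatorname{cs}w_0$ with
$$\operatorname{cs}w\,\frac{\operatorname{cs}(z-t)}{\operatorname{cs}(L/2-t)}=\operatorname{cs}w\,\big[\operatorname{cs}(z-L/2)-\kappa\operatorname{sn}(z-L/2)\operatorname{tn}(L/2-t)\big],$$
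which is monotone in $t$.

Choose the radii so that $D_i=D(t_i)$ for $0\le i\le m$. Monotonicity gives $D_i\subset D_0\cup D_m$ and
$$\sum_{i=0}^{m-1}\operatorname{vol}(D_i\setminus D_{i+1})=\operatorname{vol}(D_0\setminus D_m)=W(r,L,0).$$
The last equality holds because $D_0\cap D_m$ consists of two caps, each cut off at distance $L/2$ from the centre. Since $r_0=r$, Proposition 7 yields
$$\operatorname{vol}B_r(p)\le W(r,L,0)+\sum_iO_i\tag{10}$$
for every balanced sequence.

**Part (b).** By Proposition 9 and (10),
$$\operatorname{vol}B_r(p)\le W(r,L,0)+L\,Q(r,\Theta/L)$$
whenever $\Theta>\Theta_P$. By continuity this inequality passes to loops with $\Theta(\gamma)\le\Theta$. The last term vanishes when $\Theta\tan r\le L$.

**Part (a).** By continuity of $W$ we may assume $\Theta>0$. Suppose first that $\Theta_P\le\Theta$. Put
$$\beta=\frac{\operatorname{tn}(L/2)}{\sin(\Theta/2)},\qquad\theta(z)=\arcsin\frac{\operatorname{tn}z}{\beta}\quad(|z|\le L/2).$$
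Consider the half-spaces $H_z$ of Lemma 6 for this function $\theta$, which increases from $-\Theta/2$ to $\Theta/2$. Up to null sets, the two half-spaces removed in the definition of $W(r,L,\Theta)$ are $H_{L/2}$ and the complement of $H_{-L/2}$. Hence
$$W(r,L,\Theta)=W(r,L,0)+\operatorname{vol}\big(B_r(o)\cap H_{L/2}\setminus H_{-L/2}\big).\tag{11}$$
Also,
$$\frac{h_{u(z),z}(x)}{\operatorname{cs}z}=y_1\cos\theta(z)+(y_2-\beta x_0)\sin\theta(z).\tag{12}$$

By (12), points of $H_{L/2}\setminus H_{-L/2}$ satisfy $y_2>\beta x_0$. If $\kappa=-1$ and $\beta\ge1$, there are no such points. In that case we increase $\Theta$ until $\beta=1$. This happens before $\Theta=\pi$, and by (11) it does not change $W$. We may therefore assume $1+\kappa\beta^2\ge0$.

For $|z|\le L/2$ define
$$k(z)=\theta'(z)\operatorname{cs}z=\big(\beta^2-(1+\kappa\beta^2)\operatorname{sn}^2z\big)^{-1/2},$$
and extend $k$ periodically. Then $k$ is a profile, and $\int_{-L/2}^{L/2}k/\operatorname{cs}=\Theta$.

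Since $\Theta\le\pi$, the function (12) has at most one zero in $(-L/2,L/2)$ whenever $y_1\ne0$. The equality case of Lemma 6 and (11) give
$$W(r,L,\Theta)=W(r,L,0)+\int_{-L/2}^{L/2}Q(\varrho(r,z),k(z))\,dz.\tag{13}$$

Now take the balanced sequence given by Proposition 8 for this profile. For $1\le i\le m$, intersect the inclusion $D_i\subset D_0\cup D_m$ with the hyperplane orthogonal to $c$ at $c(z)$. For every real $z$ we obtain
$$\varrho(r_i,z-t_i)\le\max\{\varrho(r,z),\varrho(r,z-L)\}\le\varrho\big(r,\operatorname{dist}(z,L\mathbb Z)\big).$$
The last expression is $L$-periodic, and the intervals $[z_{i-1},z_i]$ for $1\le i\le m$ tile one period. So (7) gives
$$\sum_iO_i\le\int_{-L/2}^{L/2}Q(\varrho(r,z),k(z))\,dz .$$
Together with (10) and (13), this proves $\operatorname{vol}B_r(p)\le W(r,L,\Theta)$ for the polygon.

Finally, the polygons approximating $\gamma$ may have turning slightly greater than $\Theta$. If $\Theta_P\le\lambda\Theta$ with $\lambda\ge1$, use the profile $\lambda k$ instead. The function $Q$ is Lipschitz in its second variable, and $\int_{-L/2}^{L/2}k\le\pi\operatorname{cs}r$. Hence the bound increases by at most $C(n,r)(\lambda-1)$. Along the polygons $P_j$ we can take $\lambda\to1$, which proves (a) for $\gamma$. ∎

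### Theorem 4

The Voronoi sets
$$K_i=\{x\in B_r(p_i):|xp_i|\le|xp_{i\pm1}|\}$$
cover $\bigcup B_r(p_i)$. Lemma 5 maps $K_i$ into
$$B_r(o)\cap\overline{H(u^-,-\ell_{i-1}/2)}\setminus H(u^+,\ell_i/2).$$
Split this set according to membership in $H(u^-,\ell_i/2)$.

Up to a null set, the part outside $H(u^-,\ell_i/2)$ lies in the Fermi region $-\ell_{i-1}/2\le z\le\ell_i/2$, $w\le\bar r$. This region has volume $A(\bar r)(\ell_{i-1}+\ell_i)/2$.

The other part lies in $B_r(o)\cap H(u^-,\ell_i/2)\setminus H(u^+,\ell_i/2)$. Consider the rotations about $o$ in a plane containing $u^\pm$. Each circular orbit meets these two half-spaces in arcs that differ by a rotation through $\theta_i$. So this part has volume at most $\theta_iV(r)/2\pi$.

Summing over $i$ proves the inequality. ∎

## 6. Sharpness

The examples are doubles of convex regions of $M$ bounded by two hyperplanes. Such a double is locally isometric to $M$, except possibly along a codimension-two axis with cone angle at most $2\pi$. It is an Alexandrov space of curvature $\ge\kappa$.

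**Theorem 1.** Let $\kappa\le0$ and $0\le\Theta<\pi$. Choose unit vectors $v_\pm$ making the angle $\pi-\Theta$, and put
$$\Omega=\{\langle y,v_+-v_-\rangle\ge0\}\setminus H(v_+,L/2).$$
This is one of the two mirror-image halves of $M\setminus(H(v_+,L/2)\cup H(v_-,L/2))$. Let $X$ be the double of $\Omega$, and let $p=o\in\partial\Omega$. Distances from $p$ in either copy of $\Omega$ equal distances in $M$. Hence $\operatorname{vol}B_r(p)=W(r,L,\Theta)$ for all $r$.

The segment from $o$ to $\exp_o(\frac L2v_+)$ meets the face $\partial H(v_+,L/2)$ orthogonally, and makes the angle $(\pi-\Theta)/2$ with the mirror. Its double is a geodesic loop of length $L$ and turning angle $\Theta$. Letting $\Theta\uparrow\pi$ shows that the bound is also best possible at $\Theta=\pi$. The same construction with $\kappa=1$, $\Theta=0$ and $L<2r<\pi$ gives equality in (b).

**Theorems 2 and 3.** For $0<\alpha\le2\pi$, let $X_\alpha$ be the double of a wedge of dihedral angle $\alpha/2$. It is obtained by rotating a half-hyperplane about its boundary through the total angle $\alpha$. Its metric is $g+\operatorname{sn}^2\rho\,d\phi^2$, where $g$ is the metric of the half-hyperplane, $\rho$ is the distance to the axis, and $\phi\in\mathbb R/\alpha\mathbb Z$.

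Let $\gamma$ be the orbit of a point at distance $d>0$ from the axis, with $d\le\pi/2$ if $\kappa=1$. Then
$$L=\alpha\operatorname{sn}d,\qquad\Theta(\gamma)=\alpha\operatorname{cs}d,\qquad\Theta(\gamma)^2+\kappa L^2=\alpha^2 .$$
The tube $B_r(\gamma)$ is swept out by the part of the $r$-disc about that point which lies in the half-hyperplane. In polar coordinates on the disc,
$$\operatorname{sn}\rho=\operatorname{sn}d\operatorname{cs}w+\xi_1\operatorname{cs}d\operatorname{sn}w.$$
Integrating $\alpha\operatorname{sn}\rho$ gives $\operatorname{vol}B_r(\gamma)=T(r,L,\Theta(\gamma))$. For $\kappa=1$ we also have $\operatorname{vol}X_\alpha=\frac{\alpha}{2\pi}\operatorname{vol}S^n$.

These examples realize all the pairs $(L,\Theta)$ claimed in Theorems 2 and 3, except when $\kappa=\Theta=0$. That case is realized by $(\mathbb R/L\mathbb Z)\times\mathbb R^{n-1}$.

**Theorem 4.** Let $d\to0$ in $X_\alpha$. Then $L\to0$, $\Theta(\gamma)\to\alpha$ and $\operatorname{vol}B_r(p)\to\alpha V(r)/2\pi$. So the coefficient of $\Theta$ is optimal.

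For the coefficient of $L$, take the closed geodesic in the quotient of $M$ by a translation of length $L$ if $\kappa\le0$. If $\kappa=1$, take the orbit with $d=\pi/2$ in $X_L$. In each case the $r$-tube has volume $A(\bar r)L$. Since $B_{r-L}(\gamma)\subset B_r(p)\subset B_r(\gamma)$, we get $\operatorname{vol}B_r(p)/L\to A(\bar r)$ as $L\to0$. ∎
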